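# Bounded Skorokhod embeddings for inhomogeneous diffusions: a short proof by Root barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ankirchner, Engelhardt, Fromm and dos Reis proved that, under explicit conditions, a Lipschitz image of the Gaussian law can be embedded in bounded time into a diffusion $dA_t=\mu(t,A_t)\,dt+\sigma(t,A_t)\,dB_t$ with a suitable starting point. Their proof solves a fully coupled forward–backward SDE. We give a short proof from textbook tools. We stop when $(\langle A\rangle_t,A_t)$ hits a Root barrier, and we bound the hitting time by one Cameron–Martin shift. This gives a strong embedding under the hypotheses previously known to give a weak one, together with the optimal bound on the stopping time.

## 1. Introduction

Given a law $\nu$ on $\mathbb R$, we seek a number $a$ and a bounded stopping time $\tau$ such that $A_\tau\sim\nu$, where

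$$dA_t=\mu(t,A_t)\,dt+\sigma(t,A_t)\,dB_t,\qquad A_0=a. \tag{1}$$

Throughout, $Z$ is a standard normal variable, $\Phi$ is its distribution function, and

$$b=\mu/\sigma^2,\qquad c=1/\sigma^2 .$$

### Previous results

Bass [4] solved the embedding problem for Brownian motion by time-changing a martingale whose terminal law is $\nu$. Ankirchner and Strack [3] obtained bounded embeddings in this way for Brownian motion with constant drift. The method was extended to homogeneous diffusions in [2], and to coefficients depending only on time in [7]. The best result I know for the general equation (1) is the following.

**Theorem A** (Ankirchner, Engelhardt, Fromm, dos Reis [1, Theorems 2.2 and 2.4]). *Let $g=F_\nu^{-1}\circ\Phi$, $\mu$ and $\sigma$ be differentiable, with $\sigma\ge\varepsilon>0$. Suppose that*

$$g',\quad \frac{\mu}{\sigma^2},\quad \frac{\partial_t\mu}{\sigma^2},\quad \frac{\partial_x\mu}{\sigma^2},\quad \frac{\partial_t\sigma}{\sigma},\quad \frac{\partial_x\sigma}{\sigma}$$

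*are bounded. Put $L=\|g'\|_\infty$ and $\kappa=-\min\{0,\inf\partial_xb\}$, and suppose that $2\kappa L^2<1$. Suppose also that one of the following holds:*

- *(i) $\partial_x\sigma\equiv0$;*
- *(ii) $\partial_x\sigma\ge0$ and $2\mu\,\partial_t\sigma-\sigma\,\partial_t\mu\ge0$;*
- *(iii) $\partial_x\sigma\le0$ and $2\mu\,\partial_t\sigma-\sigma\,\partial_t\mu\le0$.*

*(Weak embedding.) On some filtered probability space there are a Brownian motion $B$, a stopping time $\tau$ and a number $a$ such that $A_\tau\sim\nu$ and*

$$\tau\le\varepsilon^{-2}\,\frac{L^2}{1-2\kappa L^2}\quad\text{a.s.} \tag{2}$$

*(Strong embedding.) Suppose in addition that $\sigma$, $1/g'$ and the first three derivatives of $g,\mu,\sigma$ are bounded. Then $B$ can be any given Brownian motion, and $\tau$ a stopping time of its augmented filtration.*

The proof in [1] rests on the theory of decoupling fields for forward–backward SDEs. It derives and estimates a system of backward equations for the gradient of the decoupling field. For the strong embedding it solves two further enlarged systems, in order to control second and third derivatives. I know of no other proof.

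### The result

We assume the following, for some $\varepsilon>0$ and $\kappa,L\ge0$.

- **(H1)** $\sigma\ge\varepsilon$, and $b,c$ are bounded and Lipschitz on $[0,\infty)\times\mathbb R$.
- **(H2)** $x\mapsto b(t,x)+\kappa x$ is nondecreasing for every $t$.
- **(H3)** One of the following holds:
  - (i) $\sigma$ does not depend on $x$;
  - (ii) $\sigma$ is nondecreasing in $x$, and $b$ is nonincreasing in $t$;
  - (iii) $\sigma$ is nonincreasing in $x$, and $b$ is nondecreasing in $t$.
- **(H4)** $\nu$ is the law of $g(Z)$, where $g$ is nondecreasing and $L$-Lipschitz, and $2\kappa L^2<1$.

Define

$$\Lambda(S)=\Big(\int_0^Se^{-2\kappa v}\,dv\Big)^{1/2},\qquad H=\frac1{2\kappa}\log\frac1{1-2\kappa L^2},$$

with $H=L^2$ if $\kappa=0$. Thus $\Lambda$ is strictly increasing and $\Lambda(H)=L$.

By (H1), $\mu$ and $\sigma$ are locally Lipschitz, so (1) has a unique strong solution up to an explosion time $\zeta\le\infty$. Explosion can occur even under the hypotheses of the weak part of Theorem A, for example when $\sigma=1+e^x$ and $\mu=\sigma^2$. We therefore make $\tau<\zeta$ part of the conclusion. For $t<\zeta$, write $\langle A\rangle_t=\int_0^t\sigma^2(v,A_v)\,dv$.

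A *barrier* is a closed set $R\subset[0,\infty)\times\mathbb R$ such that $(s,x)\in R$ implies $(s',x)\in R$ for all $s'\ge s$.

**Theorem 1.** *Assume (H1)–(H4). There are $a\in\mathbb R$ and a barrier $R$ with the following property. Let $B$ be any Brownian motion and let $A$ be the strong solution of (1). Then*

$$\tau=\inf\{t<\zeta:(\langle A\rangle_t,A_t)\in R\}$$

*is a stopping time of the augmented filtration of $B$, and*

$$\tau<\zeta\ \text{ a.s.},\qquad A_\tau\sim\nu,\qquad \varepsilon^2\tau\le\langle A\rangle_\tau\le H\ \text{ a.s.}$$

**Theorem 1 implies both parts of Theorem A.** Assume the hypotheses of the weak part. For $\partial=\partial_t$ or $\partial_x$, the functions

$$\partial b=\frac{\partial\mu}{\sigma^2}-2b\,\frac{\partial\sigma}{\sigma},\qquad \partial c=-2c\,\frac{\partial\sigma}{\sigma}$$

are bounded, which gives (H1). Conditions (H2) and (H4) are immediate. Condition (H3) follows from $2\mu\,\partial_t\sigma-\sigma\,\partial_t\mu=-\sigma^3\partial_tb$. Finally, $\log\frac1{1-y}\le\frac y{1-y}$ for $0\le y<1$, so $H\le L^2/(1-2\kappa L^2)$ and (2) holds.

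### What is new, and what is borrowed

The main contribution is the proof. It uses no backward equation, no PDE and no regularity theory. Besides basic ODE theory and stochastic calculus, it needs only the theorems of Brouwer, Arzelà–Ascoli and Cameron–Martin. Its key step is Lemma 6, which says that a gap remaining in a barrier at a late time can carry only little mass.

The proof also improves the statement:

- The strong embedding needs none of the additional hypotheses in Theorem A. In particular, $\nu$ may have atoms or compact support.
- The bound $H/\varepsilon^2$ is smaller than (2) when $\kappa L>0$, and it is optimal (Proposition 7).
- The sign conditions (H3) can be dropped when $L$ is small (Proposition 8).

Our stopping time is not the one constructed in [1], and it is obtained by compactness. We do not recover the well-posedness of the forward–backward system in [1], or the numerical scheme based on it.

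Barriers, approximation by finitely supported laws and the stability of hitting times (Lemma 3) go back to Root [12] and Loynes [10]; see [11, Section 7]. Root barriers for driftless inhomogeneous diffusions are treated in [8], and their continuity and finiteness in [5]. The observation that a barrier preserves the order of two paths appears, for translates of a path, in [6, Lemma 3.3]. Inequality (5) below is the Gaussian shift inequality; see [9]. Everything we need from these sources is proved here.

## 2. Change of clock

For $a\in\mathbb R$ and a continuous path $w$ with $w_0=0$, consider

$$T_s=\int_0^sc(T_v,X_v)\,dv,\qquad X_s=a+w_s+\int_0^sb(T_v,X_v)\,dv. \tag{3}$$

This is an ordinary differential equation for $(T,X-w)$. By (H1) it has a unique global solution, and we write $X=X(a,w)$. The value $X_s$ depends on $w$ only through $w|_{[0,s]}$. By Gronwall's lemma, $X$ depends continuously on $(a,w)$ for locally uniform convergence.

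Let $W$ be a Brownian motion. Given $a$ and a barrier $R$, put

$$X=X(a,W),\qquad \rho=\inf\{s\ge0:(s,X_s)\in R\}.$$

We say that $(a,R)$ *embeds* a law $\lambda$ if $\rho<\infty$ a.s. and $X_\rho\sim\lambda$. This property does not depend on the choice of $W$.

**Proposition 2.** *Under (H1)–(H4), some pair $(a,R)$ embeds $\nu$ with $\rho\le H$ a.s.*

*Proof of Theorem 1 from Proposition 2.* Take this pair $(a,R)$, and let

$$T_s=\zeta\wedge\inf\{t<\zeta:\langle A\rangle_t\ge s\}.$$

Since $\sigma\ge\varepsilon$, we have $T_s\le s/\varepsilon^2$. For $t<\zeta$,

$$A_t=a+M_t+\int_0^tb(v,A_v)\,d\langle A\rangle_v,\qquad M_t=\int_0^t\sigma(v,A_v)\,dB_v .$$

On $[0,T_s)$ the quadratic variation of $M$ is at most $s$, and the drift term is bounded by $\|b\|_\infty s$. So almost every path of $A$ is bounded there. As $T_s$ is finite, it follows that $T_s<\zeta$.

Hence $T$ is the inverse of $\langle A\rangle$, and $\dot T_s=c(T_s,A_{T_s})$. The process $W_s=M_{T_s}$ is a continuous martingale with quadratic variation $s$, so it is a Brownian motion. With $X_s=A_{T_s}$, the pair $(T,X)$ solves (3) for $w=W$.

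It follows that $\tau=T_\rho<\zeta$, that $A_\tau=X_\rho\sim\nu$, and that $\varepsilon^2\tau\le\langle A\rangle_\tau=\rho\le H$. Finally, $\tau$ is the hitting time of a closed set by a continuous process adapted to the augmented filtration of $B$, so it is a stopping time of that filtration. ∎

Sections 3–5 prove Proposition 2.

## 3. Barriers for finitely supported laws

We use two elementary facts.

**No crossing.** *Let $(s,x)\in R$ and $s\le\rho<\infty$. If $X_s\ge x$, then $X_\rho\ge x$. If $X_s\le x$, then $X_\rho\le x$.*

Indeed, otherwise the path would meet the ray $[s,\infty)\times\{x\}\subset R$ before time $\rho$. This holds for every continuous path.

**Oscillation.** *Let $\theta$ be a stopping time. Almost surely on $\{\theta<\infty\}$, the process $X(a,W)$ takes values both strictly above and strictly below $X_\theta$ in every interval $(\theta,\theta+\eta)$.*

Indeed, $b$ is bounded, while $(W_{\theta+v}-W_\theta)/v$ has upper limit $+\infty$ and lower limit $-\infty$ as $v\downarrow0$.

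For nonempty barriers $R_n$, write $R_n\to R$ if

- every limit point of a sequence $z_n\in R_n$ lies in $R$, and
- every point of $R$ is the limit of a sequence $z_n\in R_n$.

Every sequence of nonempty barriers has a subsequence converging to a barrier, possibly empty. To see this, apply Arzelà–Ascoli to the functions $\min\{1,\operatorname{dist}(\cdot,R_n)\}$. They are 1-Lipschitz and nonincreasing in time. The zero set of a limit function is the required barrier.

When pairs $(a_n,R_n)$ are given, we write $X^n=X(a_n,W)$, and $\rho_n$ for the time at which $(s,X^n_s)$ first hits $R_n$.

**Lemma 3.** *If $a_n\to a$ and $R_n\to R$, then $\rho_n\to\rho$ a.s. in $[0,\infty]$. Consequently $X^n_{\rho_n}\to X_\rho$ a.s. on $\{\rho<\infty\}$.*

*Proof.* We know that $X^n\to X$ locally uniformly. If $\rho_n\to s<\infty$ along a subsequence, then $(s,X_s)\in R$. Hence $\rho\le\liminf\rho_n$.

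Now suppose $\rho<\infty$, and choose $(s_n,x_n)\in R_n$ converging to $(\rho,X_\rho)$. Given $\eta>0$, oscillation provides $v,v'\in(\rho,\rho+\eta)$ with $X_v<X_\rho<X_{v'}$. For large $n$,

$$s_n<\min\{v,v'\}\qquad\text{and}\qquad X^n_v<x_n<X^n_{v'}.$$

So $X^n$ meets the ray $[s_n,\infty)\times\{x_n\}$ between the times $v$ and $v'$, and $\rho_n\le\rho+\eta$. ∎

**Lemma 4.** *Let $\lambda$ have masses $\lambda_0,\dots,\lambda_m>0$, of sum one, at points $x_0<\dots<x_m$. Then $\lambda$ is embedded by a pair $(a,R)$ with $a\in[x_0,x_m]$ and*

$$[0,\infty)\times\{x_0,x_m\}\subset R\subset[0,\infty)\times\{x_0,\dots,x_m\}.$$

*Proof.* The case $m=0$ is trivial, so let $m\ge1$. For $u\in[0,1]^{m-1}$, let $R(u)$ consist of $[0,\infty)\times\{x_0,x_m\}$ and the rays

$$\Big[\frac{u_i}{1-u_i},\infty\Big)\times\{x_i\},\qquad 0<i<m,$$

where the $i$th ray is empty if $u_i=1$. Let $a\in[x_0,x_m]$. Almost surely some increment $W_{k+1}-W_k$ exceeds $x_m-x_0+\|b\|_\infty$. So $X$ leaves $[x_0,x_m]$, and $\rho<\infty$.

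Define the excess masses

$$e_i(a,u)=\mathbb P(X_\rho=x_i)-\lambda_i,\qquad 0\le i\le m.$$

They sum to zero. They are continuous in $(a,u)$ by Lemma 3, because $u^n\to u$ implies $R(u^n)\to R(u)$. Consider the map

$$(a,u)\longmapsto\big(a+e_0-e_m,\ (u_i+e_i)_{0<i<m}\big),$$

followed by the coordinatewise projection onto the box $[x_0,x_m]\times[0,1]^{m-1}$. By Brouwer's theorem it has a fixed point. We show that all $e_i$ vanish there.

Let $0<i<m$. If $e_i>0$, then $u_i=1$, so the $i$th ray is empty and $e_i=-\lambda_i<0$, a contradiction. Hence $e_i\le0$. Moreover, $e_i<0$ is possible only if $u_i=0$.

If $e_0>e_m$, then $a=x_m$, so the process stops at once and $e_m>0>e_0$, a contradiction. The case $e_0<e_m$ is symmetric. Thus $e_0=e_m$, and this common value is nonnegative because $\sum_i e_i=0$.

So $X_\rho$ takes both values $x_0$ and $x_m$ with positive probability. By no crossing, $u_i>0$ for all $0<i<m$. Hence these $e_i$ vanish, and then $e_0=e_m=0$ as well. ∎

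## 4. A late gap carries little mass

Fix $S>0$. A *shift* is a function $h$ with $h_0=0$ that is $C^1$ on $[0,S]$ and constant on $[S,\infty)$. Put $\|h\|^2=\int_0^S\dot h_s^2\,ds$.

The next lemma is deterministic. It is the only place where (H2) and (H3) are used.

**Lemma 5.** *For every $d>0$ there is a shift $h$ with $\|h\|=d/\Lambda(S)$ such that, for all $a$ and $w$, the paths $X=X(a,w)$ and $\bar X=X(a,w+h)$ satisfy*

$$\bar X\ge X\ \text{ on }[0,S],\qquad \bar X_S\ge X_S+d .$$

*Proof.* Take $\dot h_s=d\,\Lambda(S)^{-2}e^{-\kappa(S-s)}$ on $[0,S]$. This shift has the stated norm. Let $T$ and $\bar T$ be the two clocks in (3). The difference $D=\bar X-X$ is $C^1$ on $[0,S]$, with $D_0=0$ and

$$\dot D=\dot h+b(\bar T,\bar X)-b(T,X).$$

Suppose that $D\ge0$ on $[0,s]$, where $s\le S$. In case (ii) of (H3) we have $c(\cdot,\bar X_v)\le c(\cdot,X_v)$ for $v\le s$, so comparison for scalar ODEs gives $\bar T_s\le T_s$. In the same way, $\bar T_s\ge T_s$ in case (iii), and $\bar T_s=T_s$ in case (i). In all three cases $b(\bar T_s,\bar X_s)\ge b(T_s,\bar X_s)$. By (H2),

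$$\dot D_s\ge\dot h_s-\kappa D_s . \tag{4}$$

Since $\dot D_0=\dot h_0>0$, the function $D$ is positive just after time $0$. At a first later zero $s\le S$ we would have $\dot D_s\le0$, whereas (4) gives $\dot D_s>0$. So $D\ge0$, and (4) holds on all of $[0,S]$. Integrating (4) gives

$$D_S\ge\int_0^Se^{-\kappa(S-s)}\dot h_s\,ds=d. \qquad ∎$$

Write $R_S=\{x:(S,x)\in R\}$. A *gap* of $R$ at time $S$ is a bounded component $(\ell,r)$ of $\mathbb R\setminus R_S$.

**Lemma 6.** *Let $(a,R)$ embed $\lambda$, and let $(\ell,r)$ be a gap of $R$ at time $S$. If $\lambda((-\infty,\ell])=\Phi(p)$ and $\lambda((-\infty,r))=\Phi(q)$ with $p,q\in\mathbb R$, then*

$$q-p\le\frac{r-\ell}{\Lambda(S)} .$$

*Proof.* Take $h$ from Lemma 5 with $d=r-\ell$. Let $\bar X=X(a,W+h)$, and let $\bar\rho$ be its hitting time of $R$. By the Cameron–Martin theorem, $W+h$ and $W$ have equivalent laws, so $\bar\rho<\infty$ a.s.

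We claim that the shift carries the stopped value across the gap:

$$X_\rho>\ell\quad\Longrightarrow\quad\bar X_{\bar\rho}\ge r .$$

Suppose instead that $X_\rho>\ell$ and $\bar X_{\bar\rho}<r$. Put $s=\min\{\rho,\bar\rho,S\}$, so that $\bar X_s\ge X_s$.

- If $s=\rho$, then $X_s\in R_S$ and $X_s>\ell$, so $X_s\ge r$. No crossing at the point $(s,X_s)\in R$ gives $\bar X_{\bar\rho}\ge X_s\ge r$.
- If $s=\bar\rho$, then $\bar X_s\in R_S$ and $\bar X_s<r$, so $\bar X_s\le\ell$. No crossing at the point $(s,\bar X_s)\in R$ gives $X_\rho\le\bar X_s\le\ell$.
- If $s=S$, then no crossing at $(S,\ell)$ and $(S,r)$ gives $X_S>\ell$ and $\bar X_S<r$. Hence $\bar X_S-X_S<d$.

Each case is a contradiction, and the claim follows.

Let $E$ be the set of paths $w$ for which $X(a,w)$ is stopped by $R$ at a value $\ge r$. Then $\mathbb P(W\in E)=\Phi(-q)$, and the claim gives $\mathbb P(W+h\in E)\ge\Phi(-p)$.

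Put $\alpha=\|h\|$ and $N=\alpha^{-1}\int_0^S\dot h\,dW$, which is standard normal. By the Cameron–Martin formula,

$$\mathbb P(W+h\in E)=\mathbb E\big[\mathbf 1_{\{W\in E\}}e^{\alpha N-\alpha^2/2}\big]\le\mathbb E\big[\mathbf 1_{\{N>q\}}e^{\alpha N-\alpha^2/2}\big]=\Phi(\alpha-q). \tag{5}$$

The inequality holds because the two events have the same probability and

$$\big(\mathbf 1_{\{N>q\}}-\mathbf 1_{\{W\in E\}}\big)\big(e^{\alpha N}-e^{\alpha q}\big)\ge0 .$$

Therefore $-p\le\alpha-q$. Since $\alpha=(r-\ell)/\Lambda(S)$, this is the assertion. ∎

## 5. Proof of Proposition 2

**Discretisation.** Let $[z]_n$ be the point of $\frac1n\mathbb Z\cap[-n,n]$ nearest to $z$, with ties rounded down. Put $g_n(z)=g([z]_n)$. Then $g_n$ is nondecreasing, takes finitely many values, converges pointwise to $g$, and satisfies

$$g_n(z')-g_n(z)\le L\,(z'-z+1/n)\qquad\text{for }z\le z'. \tag{6}$$

Let $\nu_n$ be the law of $g_n(Z)$, so that $\nu_n\to\nu$ weakly. Let $(a_n,R_n)$ embed $\nu_n$ as in Lemma 4.

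**Gaps after time $H$ are short.** Let $S>H$, so that $\Lambda(S)>L$. Let $(\ell,r)$ be a gap of $R_n$ at time $S$, and put

$$p=\sup\{z:g_n(z)\le\ell\},\qquad q=\inf\{z:g_n(z)\ge r\}.$$

Both $\ell$ and $r$ are atoms of $\nu_n$. Hence $p\le q$ are finite, $\ell=g_n(p-)$ and $r=g_n(q+)$. Also $\nu_n((-\infty,\ell])=\Phi(p)$ and $\nu_n((-\infty,r))=\Phi(q)$. By (6) and Lemma 6,

$$r-\ell\le L(q-p)+\frac Ln\le\frac{L}{\Lambda(S)}\,(r-\ell)+\frac Ln .$$

Thus every such gap has length at most $C_S/n$, where $C_S=L/(1-L/\Lambda(S))$.

During $[S,\rho_n)$ the path $X^n$ avoids $(R_n)_S$ and lies between the extreme atoms of $\nu_n$. It therefore stays in a single gap, and

$$|X^n_s-X^n_S|\le C_S/n\qquad\text{whenever }S\le s\le\rho_n. \tag{7}$$

**Passage to the limit.** Fix one $S>H$. By (3) and (7),

$$|a_n|\le|X^n_{\rho_n}|+C_S+\max_{s\le S}|W_s|+\|b\|_\infty S .$$

Moreover, $\mathbb E|X^n_{\rho_n}|=\mathbb E|g_n(Z)|\le|g(0)|+L(\mathbb E|Z|+1)$. Taking expectations shows that $(a_n)$ is bounded. Pass to a subsequence along which $a_n\to a$ and $R_n\to R$. By Lemma 3, $\rho_n\to\rho$ a.s.

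Now let $S>H$ be arbitrary. On $\{\rho>S\}$, letting $n\to\infty$ in (7) shows that $X$ is constant on $[S,\rho)$. By oscillation at time $S$, this event has probability zero. Hence $\rho\le H$ a.s.

Lemma 3 now gives $X^n_{\rho_n}\to X_\rho$ a.s., so $X_\rho\sim\nu$. This proves Proposition 2, and with it Theorem 1 and Theorem A. ∎

## 6. Two complements

Neither result is needed for the proof above.

**Proposition 7** (the bound is optimal). *Let $\varepsilon,L>0$ and $\kappa\ge0$ satisfy $2\kappa L^2<1$, and let $0<S<H$. Put $\nu=N(0,L^2)$. There are coefficients satisfying the hypotheses of Theorem A with these constants for which no embedding of $\nu$, weak or strong, has $\tau\le S/\varepsilon^2$.*

*Proof.* Take $\sigma\equiv\varepsilon$ and $\mu=\varepsilon^2b_n$, where $b_n(x)=-\kappa n\tanh(x/n)$. Then $X_s=A_{s/\varepsilon^2}$ solves $dX=b_n(X)\,ds+dW$ for a Brownian motion $W$.

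Suppose that for every $n$ there is an embedding with $\tau\le S/\varepsilon^2$. Since $b_n$ is odd and $\nu$ is symmetric, we may assume that its starting point is at most $0$. The solution $U^n$ started at $0$ then dominates $X$, so

$$\mathbb P\Big(\max_{s\le S}U^n_s\ge x\Big)\ge\Phi(-x/L)\qquad\text{for all }x .$$

Realise all the $U^n$ with the same $W$. By Gronwall's lemma they converge uniformly on $[0,S]$ to the solution of $dU=-\kappa U\,ds+dW$, $U_0=0$. So the same lower bound holds for $U$.

The process $U$ is continuous, centred and Gaussian, with variance at most $\Lambda(S)^2$ on $[0,S]$. The Borell–Tsirelson–Ibragimov–Sudakov inequality gives

$$\mathbb P\Big(\max_{s\le S}U_s\ge \mathbb E\max_{s\le S}U_s+y\Big)\le e^{-y^2/(2\Lambda(S)^2)}\qquad(y>0).$$

Since $\Lambda(S)<L$, the two bounds are incompatible for large $x$. ∎

**Proposition 8** (no sign conditions for small $L$). *Assume (H1), and let $C>0$ satisfy*

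$$|b(t,x)-b(t',x')|+|c(t,x)-c(t',x')|\le C\big(|t-t'|+|x-x'|\big).$$

*Let $\nu$ be the law of $g(Z)$, where $g$ is nondecreasing and $L$-Lipschitz with $L^2\le1/(5C)$. Then the conclusion of Theorem 1 holds with $(\log2)/C$ in place of $H$.*

*Proof.* For a fixed $S$, the arguments above give an embedding with $\rho\le S$ as soon as Lemma 5 holds with some constant $\Lambda>L$ in place of $\Lambda(S)$.

Take $S=(\log2)/C$ and $h_s=\beta s$ on $[0,S]$, with $\beta>0$. Gronwall's lemma gives

$$|\bar X_s-X_s|+|\bar T_s-T_s|\le\beta\,(e^{Cs}-1)/C .$$

Hence $D=\bar X-X$ satisfies $\dot D_s\ge\beta(2-e^{Cs})\ge0$ on $[0,S]$, and $D_S\ge d:=\beta(2\log2-1)/C$. Every $d>0$ arises from some $\beta$. Since $\|h\|=\beta\sqrt S$, Lemma 5 holds with

$$\Lambda^2=\frac{(2\log2-1)^2}{C\log2}>\frac1{5C}\ge L^2. \qquad ∎$$
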